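\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Combs and the Classification of Continua]{Combs and the Classification Problems of Finite-Dimensional Continua}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chang and Gao that, for $n\geq 2$, the graph isomorphism is strictly Borel reducible to the homeomorphism of continua in $[0,1]^n$, and to both the homeomorphism and the ambient homeomorphism of closed subsets of $[0,1]^n$. The topological part of the proof rests on one elementary lemma about combs in the plane. The positions of the teeth code linear orderings, and their heights carry a turbulent action.
\end{abstract}

\maketitle

\section{Introduction}

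Chang and Gao proved in \cite{CG} that continua in a Euclidean space of dimension at least two are strictly harder to classify than countable graphs. The purpose of this paper is to give a simpler proof of their theorem. We begin with the terminology needed to state it.

Suppose $E$ and $F$ are equivalence relations on standard Borel spaces $X$ and $Y$. A {\it Borel reduction} of $E$ to $F$ is a Borel map $\Phi:X\to Y$ such that $xEy$ holds exactly when $\Phi(x)F\Phi(y)$. We write $E\leq_B F$ if such a map exists, and $E<_BF$ if in addition $F\not\leq_B E$. The {\it graph isomorphism}, denoted $\mathsf{GI}$, is the isomorphism relation on the space $\mathcal{G}$ of graphs with vertex set $\mathbb{N}=\{1,2,\dots\}$.

Three relations are compared with $\mathsf{GI}$ in \cite{CG}. The relation $\mathsf{H}_n$ is homeomorphism of non-empty closed subsets of $[0,1]^n$, and $\mathsf{C}_n$ is its restriction to the connected ones, that is, to continua. Two non-empty closed sets are $\mathsf{R}_n$-equivalent if some autohomeomorphism of $[0,1]^n$ carries one onto the other.

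\begin{thm}[{\cite[Theorem 2]{CG}}]\label{main}
If $n\geq 2$ and $E$ is one of $\mathsf{C}_n$, $\mathsf{H}_n$, $\mathsf{R}_n$, then $\mathsf{GI}<_B E$.
\end{thm}

In \cite{CG} the reduction of $\mathsf{GI}$ to $\mathsf{C}_n$ comes from the work of Camerlo, Darji and Marcone \cite{CDM} on dendrites, and the reduction to $\mathsf{R}_n$ from a chain $\mathsf{GI}\leq_B\mathsf{R}_1\leq_B\mathsf{R}_2\leq_B\cdots$. Strictness is proved by adapting a construction of Hjorth \cite{H}. A sequence of integers is coded by a chain of infinite ladders, each with one filled cell, and a homeomorphism is then followed from ladder to ladder and from rung to rung.

Two other constructions give parts of the theorem. Krupski and Vejnar \cite{KV} code a real sequence by marked points that accumulate on an arc, using $m$-ods with different $m$ as markers and a dense set of further markers along the arc. Their short argument is the closest to ours. It gives $\mathsf{H}_2\not\leq_B\mathsf{GI}$, but the spaces are not connected. Dud\'ak and Vejnar \cite[Theorem 35]{DV} obtain $\mathsf{C}_2\not\leq_B\mathsf{GI}$, even for locally connected continua, by a longer construction modeled on the Sierpi\'nski carpet.

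We use one kind of space, a comb, for both halves of the theorem, for all three relations and for all $n$. Two observations keep the proof short. First, the order of the teeth along the base is a topological invariant. Thus the base, which makes the space connected, also tells the teeth apart, and they need no markers. Second, we do not reduce a turbulent equivalence relation to $E$. For Hjorth's theorem it is enough to know that a homeomorphism preserves the convergence of subsequences of the tips of the teeth. So the way it moves the limit arc never has to be controlled.

Several ingredients are borrowed. Coding a sequence by points that approach an arc is the idea of \cite{KV} just described. Interpolating between vertical shifts to get a homeomorphism of the square is done in \cite{CG}, following \cite{H}. Coding a linear ordering by the gaps of a closed set is folklore; see \cite[Theorem 4.2]{CG}. The only results we quote are Theorems~\ref{FS} and~\ref{Hj} below. Neither concerns continua, and both also underlie the proof in \cite{CG}.

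\section{Preliminaries}

General background can be found in \cite{G}. The Borel structure on the non-empty closed subsets of $[0,1]^n$, and on the continua among them, is generated by the sets $\{K: K\cap V\neq\emptyset\}$ with $V$ open. Hence a map $z\mapsto K_z$ on a Polish space is Borel whenever, for each open $V$, the condition $K_z\cap V\neq\emptyset$ is open in $z$.

The linear orderings of $\mathbb{N}$ form a closed subspace of $2^{\mathbb{N}\times\mathbb{N}}$.

\begin{theorem}[Friedman and Stanley \cite{FS}]\label{FS}
$\mathsf{GI}$ is Borel reducible to the isomorphism of linear orderings of $\mathbb{N}$.
\end{theorem}

Let a Polish group $G$ act continuously on a Polish space $X$. Given $x\in X$ and open neighborhoods $U$ of $x$ and $V$ of $1_G$, the {\it local orbit} $\mathcal{O}(x,U,V)$ consists of the points that can be reached from $x$ by applying finitely many elements of $V$ in succession without leaving $U$. The action is {\it turbulent} if all orbits are dense and meager and all local orbits are somewhere dense.

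\begin{theorem}[{Hjorth \cite[Theorem 3.18]{H}}]\label{Hj}
Suppose the action of $G$ on $X$ is turbulent, and $\Phi:X\to\mathcal{G}$ is a Borel map that sends points of the same orbit to isomorphic graphs. Then there is a comeager set $W\subseteq X$ such that the graphs $\Phi(x)$, $x\in W$, are all isomorphic.
\end{theorem}

We apply this to a standard example \cite[Example 3.23]{H}, the translation action on $\mathbb{R}^\mathbb{N}$ of the Banach space $c_0$ of sequences tending to $0$. Let us recall why it is turbulent. The orbits are dense and meager because $c_0$ is dense in $\mathbb{R}^\mathbb{N}$ and lies in $\bigcup_m[-m,m]^\mathbb{N}$. For the local orbits we may shrink $U$ to be convex. Then any $y\in U\cap(x+c_0)$ is reached from $x$ within $U$ by $m$ steps equal to $(y-x)/m$, and this step lies in $V$ for large $m$. So $\mathcal{O}(x,U,V)$ is dense in $U$.

\section{Combs in the Plane}

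\subsection{The construction of $K(A,f)$}
We work in the rectangle $Q=[-2,2]\times[-1,1]$, with coordinates $(s,t)$. Let $A\subseteq[0,1]$ be a closed nowhere dense set containing $0$ and $1$, and let $f:A\to(0,1]$. The {\it comb} $K(A,f)$ is the union of
\begin{itemize}
\item the {\it base} $[-2,2]\times\{0\}$,
\item the {\it stem} $\{0\}\times[-1,0)$, and
\item the {\it teeth} $T_a=\{a\}\times(0,f(a)]$ for $a\in A$.
\end{itemize}
We call $(a,0)$ the {\it root} and $(a,f(a))$ the {\it tip} of $T_a$. The stem has root $(0,0)$, and its only purpose is to distinguish left from right. See Figure~\ref{fig}. Every comb is path-connected, so every closed comb is a continuum.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=5,yscale=2]
\draw (-0.4,0)--(1.4,0);
\draw (0,-0.45)--(0,1);
\foreach \k/\h in {1/0.55,2/0.8,3/0.35,4/0.65,5/0.9,6/0.25,7/0.5,8/0.75,9/0.4,10/0.85,11/0.3,12/0.6}
  {\draw ({1/\k},0)--({1/\k},\h);}
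\node at (0.043,0.4) {\tiny $\cdots$};
\node[below left] at (0,0) {\small $0$};
\node[below] at (0.5,0) {\small $a$};
\node[below] at (1,0) {\small $1$};
\node[right] at (0.5,0.4) {\small $T_a$};
\node[above] at (0.5,0.8) {\small $(a,f(a))$};
\node[right] at (0,-0.33) {\small stem};
\node[above] at (1.28,0) {\small base};
\end{tikzpicture}
\caption{A comb $K(A,f)$, with the base and the stem shortened.}
\label{fig}
\end{figure}

\begin{lemma}\label{comb}
For every homeomorphism $\pi:K(A,f)\to K(B,g)$ there is an increasing bijection $\theta:A\to B$ such that, for all $a\in A\cap(0,1)$, $\pi$ sends the tip over $a$ to the tip over $\theta(a)$.
\end{lemma}

\begin{proof}
Let $K=K(A,f)$. While a path in $K$ stays off the base, its first coordinate lies in $A$, and so is constant because $A$ contains no interval. By continuity, a path can therefore enter or leave a tooth, or the stem, only through its root. Also, a path from $\{s<a\}$ to $\{s>a\}$ has to meet the line $s=a$. It follows that for $a\in A$ the path-components of $K-\{(a,0)\}$ are
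\[
K\cap\{s<a\},\qquad K\cap\{s>a\},\qquad T_a,
\]
together with the stem when $a=0$. Removing a point that is not a root leaves at most two path-components: the parts to its left and right if it lies on the base, and otherwise the part of its tooth or stem beyond it and the rest of $K$.

So the roots are the points whose removal leaves at least three path-components, and $(0,0)$ is the only one that leaves four. The same holds in $K(B,g)$. Hence $\pi(a,0)=(\theta(a),0)$ for a bijection $\theta:A\to B$ with $\theta(0)=0$. For distinct $a,b\in A-\{0\}$, we have $a<b$ iff every path from $(0,0)$ to $(b,0)$ passes through $(a,0)$. Thus $\theta$ is increasing, and in particular $\theta(1)=1$.

If $0<a<1$, then $T_a$ is the only path-component of $K-\{(a,0)\}$ that contains neither $(0,0)$ nor $(1,0)$. So $\pi$ maps it onto the tooth over $\theta(a)$. A homeomorphism between half-open segments sends endpoint to endpoint, which gives the claim about tips.
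\end{proof}

\subsection{Comparing $\mathsf{C}_n$, $\mathsf{H}_n$ and $\mathsf{R}_n$ on plane continua}
From now on fix $n\geq2$ and let $E$ be any one of $\mathsf{C}_n$, $\mathsf{H}_n$, $\mathsf{R}_n$. Identify $Q$ affinely with the face $[0,1]^2\times\{0\}^{n-2}$ of $[0,1]^n$. For continua $K,K'\subseteq Q$, write $K\approx K'$ if they are homeomorphic, and $K\equiv K'$ if an autohomeomorphism of $Q$ carries $K$ onto $K'$. The product of such a map with the identity of $[0,1]^{n-2}$ is an autohomeomorphism of $[0,1]^n$. Therefore
\begin{equation}\label{between}
K\equiv K'\ \Longrightarrow\ K\mathrel{E}K'\ \Longrightarrow\ K\approx K'.
\end{equation}
This is the only property of $E$ that we use.

\section{The Graph Isomorphism and the Complexity of Combs}

\subsection{Reducing the graph isomorphism to $E$}
For the first half of Theorem~\ref{main} we give all teeth height $1$ and vary their positions.

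\begin{theorem}\label{lower}
$\mathsf{GI}\leq_B E$.
\end{theorem}

\begin{proof}
For a linear ordering $L=(\mathbb{N},<_L)$ and $k\in\mathbb{N}$, put
\[
a^L_k=\sum_{j<_Lk}2^{-j},\qquad I^L_k=(a^L_k,\ a^L_k+2^{-k}).
\]
If $j<_Lk$, then $a^L_j+2^{-j}\leq a^L_k$. So the $I^L_k$ are disjoint open subintervals of $(0,1)$, arranged in the order $L$. Their lengths sum to $1$, so their union is dense in $[0,1]$. Let
\[
A_L=[0,1]-\bigcup_k I^L_k,\qquad K_L=K(A_L,1).
\]
Then $K_L$ is a closed comb.

The endpoints of the $I^L_k$ form a dense subset of $A_L$. Hence an open set meets $K_L$ iff it meets the base, the stem, or the tooth over one of these endpoints. Each $a^L_k$ is continuous in $L$, so this condition is open in $L$, and $L\mapsto K_L$ is Borel.

Suppose $\sigma$ is an isomorphism from $L$ to $M$. Map each $I^L_k$ onto $I^M_{\sigma(k)}$ by the increasing affine map. This gives an increasing bijection between dense subsets of $[0,1]$, which extends to an increasing autohomeomorphism $h$ of $[0,1]$ with $h[A_L]=A_M$. Extend $h$ to $[-2,2]$ by the identity. Then $(s,t)\mapsto(h(s),t)$ shows that $K_L\equiv K_M$.

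Conversely, suppose $K_L\approx K_M$. By Lemma~\ref{comb} there is an increasing bijection from $A_L$ to $A_M$. It matches, in order, the pairs of consecutive points of $A_L$ with those of $A_M$. These are exactly the pairs of endpoints of the intervals $I^L_k$ and $I^M_k$, respectively. So $L$ and $M$ are isomorphic.

By \eqref{between}, $L\mapsto K_L$ reduces the isomorphism of linear orderings to $E$. Now apply Theorem~\ref{FS}.
\end{proof}

\subsection{Mapping turbulence into $E$}
For the second half we fix the positions of the teeth and vary their heights.

\begin{theorem}\label{upper}
$E\not\leq_B\mathsf{GI}$.
\end{theorem}

Let $\varphi(u)=\exp(-e^u)$. This is a decreasing homeomorphism of $\mathbb{R}$ onto $(0,1)$, chosen so that
\begin{equation}\label{power}
\varphi(u)^{\exp v}=\varphi(u+v).
\end{equation}
Let $A=\{0\}\cup\{1/k:k\in\mathbb{N}\}$. For $x\in\mathbb{R}^\mathbb{N}$ define
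\[
K_x=K(A,f_x),\qquad\text{where } f_x(0)=1 \text{ and } f_x(1/k)=\varphi(x_k).
\]
The teeth accumulate only on $\{0\}\times[0,1]\subseteq K_x$, so $K_x$ is a closed comb. That a given open set meets the tooth over $1/k$ is an open condition on $x_k$, and the rest of the comb does not depend on $x$. So $x\mapsto K_x$ is Borel.

\begin{lemma}\label{stretch}
If $y-x\in c_0$, then $K_x\equiv K_y$.
\end{lemma}

\begin{proof}
Put $v(0)=0$ and $v(1/k)=y_k-x_k$. Extend $v$ affinely between consecutive points of $A$, and by constants on $[-2,0]$ and $[1,2]$. Since $y_k-x_k\to0$, the function $v$ is continuous. Define
\[
H(s,t)=\begin{cases}(s,\ t^{\exp v(s)}), & \text{if } t\geq0,\\ (s,t), & \text{if } t\leq 0.\end{cases}
\]
Then $H$ is a continuous bijection of $Q$ onto itself, and so a homeomorphism. It is the identity on both coordinate axes. By \eqref{power} it maps $\{1/k\}\times(0,\varphi(x_k)]$ onto $\{1/k\}\times(0,\varphi(y_k)]$. Thus $H[K_x]=K_y$.
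\end{proof}

\begin{lemma}\label{meager}
For every $x\in\mathbb{R}^\mathbb{N}$, the set $\{y\in\mathbb{R}^\mathbb{N}: K_x\approx K_y\}$ is meager.
\end{lemma}

\begin{proof}
By compactness there is an infinite $N\subseteq\mathbb{N}$ along which the tips $(1/k,\varphi(x_k))$ converge in $K_x$. Suppose $\pi:K_x\to K_y$ is a homeomorphism. The only increasing bijection of $A$ onto itself is the identity, so Lemma~\ref{comb} gives
\[
\pi(1/k,\varphi(x_k))=(1/k,\varphi(y_k))\qquad\text{for all }k\geq2.
\]
Hence $\varphi(y_k)$ converges along $N$. As $\varphi$ is strictly monotone, $y$ lies outside
\[
\bigcap_{m}\ \bigcup_{\substack{j,k\in N\\ j,k>m}}\{z\in\mathbb{R}^\mathbb{N}: z_j<0\text{ and }z_k>1\}.
\]
This set does not depend on $y$, and it is a countable intersection of dense open sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Suppose $\Psi$ is a Borel reduction of $E$ to $\mathsf{GI}$. By Lemma~\ref{stretch} and \eqref{between}, the Borel map $x\mapsto\Psi(K_x)$ sends points of the same $c_0$-orbit to isomorphic graphs. By Theorem~\ref{Hj}, the graphs $\Psi(K_x)$ are all isomorphic for $x$ in some comeager set $W$. Since $\Psi$ is a reduction, the combs $K_x$ with $x\in W$ are all $E$-equivalent, and so homeomorphic by \eqref{between}. This contradicts Lemma~\ref{meager}.
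\end{proof}

Theorems~\ref{lower} and~\ref{upper} together prove Theorem~\ref{main}.

\end{document}
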